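\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{conj}[lemm]{Conjecture}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coroalph}[theoalph]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{mainlemm}{Main Lemma}

\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\mk}{\mathfrak{m}_k}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\resit}{r\acute{e}sit}

\begin{document}

\title[Isolation of generic parabolic points]{A short proof that generic parabolic points are isolated in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

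\begin{abstract}
We consider parabolic germs over an ultrametric field of characteristic~$p > 0$.
Lindahl and Rivera-Letelier proved that, for a generic germ with a given multiplier, the other periodic points stay at an explicit distance from the fixed point.
We give a short and self-contained proof of their theorem, with the same genericity condition and the same bounds, for every~$p$ and every multiplier.
Their computation of the first terms of the iterates is replaced by a one-page induction.
It uses the coordinate~$1/\zeta$, the Frobenius map, and the fact that a germ commutes with its iterates.
The characterization of minimally ramified power series by the iterative residue follows at the same time.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

This article concerns the periodic points that lie near a parabolic cycle, over a field of positive characteristic.
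A cycle of an analytic map in one variable is called \emph{parabolic} when its multiplier is a root of unity, and \emph{irrationally indifferent} when its multiplier is any other element of norm~$1$.

Over the complex numbers, other cycles can accumulate on an irrationally indifferent one~\cite{Yoc95}.
This does not happen over an ultrametric field, by the linearization theorem of Herman and Yoccoz in characteristic zero~\cite{HerYoc83}, and by~\cite[Corollary~1.1]{LinRiv16a} in positive characteristic.
Over an ultrametric field of characteristic zero, parabolic points are isolated as well, unless the germ has finite order, see~\cite{Lub94,Riv03,LinRiv16a}.
For the remaining case, Lindahl and Rivera-Letelier made the following conjecture.

\begin{conj}[\cite{LinRiv16a}, Conjecture~1.2]
Over an ultrametric field of positive characteristic, if periodic points accumulate on a parabolic periodic point, then some iterate of the map is the identity near that point.
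\end{conj}

They then settled the generic case.
Our purpose is to give a simpler proof of that result.

\begin{maintheo}[\cite{LinRiv16b}]
Over an ultrametric field of positive characteristic, a generic parabolic periodic point has a neighborhood containing no other periodic point.
\end{maintheo}

Passing to an iterate and translating, we can assume the map is a power series~$f(\zeta)$ such that~$f(0) = 0$ and~$f'(0)$ is a root of unity.
Such a series is called \emph{parabolic}.
Conjugating by a homothety, we can also assume its coefficients have norm at most~$1$.
The word ``generic'' stands for ``minimally ramified'', a property defined below that homotheties preserve.
The Main Theorem thus consists of two assertions:
\begin{enumerate}
\item[A.]
For a fixed multiplier, minimal ramification is the non-vanishing of a nonzero polynomial in the coefficients (Theorem~\ref{t:genericity} in~\S\ref{ss:genericity});
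\item[B.]
The nonzero periodic points of a minimally ramified series are bounded away from the origin (Theorem~\ref{t:bound} and Corollary~\ref{c:isolated} in~\S\ref{ss:bound}).
\end{enumerate}

Minimal ramification was introduced by Laubie, Movahhedi, and Salinier~\cite{LauMovSal02}, and extended to arbitrary roots of unity in~\cite{LinRiv16a}.
It is defined through the lower ramification numbers studied by Sen~\cite{Sen69}, Keating~\cite{Kea92}, and Laubie and Sa{\"{\i}}ne~\cite{LauSai98}.
For multiplier~$1$, fixed points of higher multiplicity were later treated in~\cite{LinNor18,KalKir21,NorRiv20,Nor21}; we do not consider them here.

We now state the results precisely.
All of them are due to Lindahl and Rivera-Letelier, and what is new in the proof is explained in~\S\ref{ss:organization}.
In the whole paper, $p$ is a prime number, $k$ is a field of characteristic~$p$, and~$\Fp$ is its prime field.

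\subsection{Genericity of minimally ramified power series}
\label{ss:genericity}
We write~$O(\zeta^m)$ for an unspecified element of~$\zeta^m k[[\zeta]]$.
A power series of the form~$\zeta + O(\zeta^2)$ is \emph{tangent to the identity}.

\begin{defi}
Let~$g$ in~$k[[\zeta]]$ be tangent to the identity and let~$n \ge 0$.
If the iterate~$g^{p^n}$ is the identity, put~$i_n(g) := + \infty$ and~$\delta_n(g) := 0$.
Otherwise, define~$i_n(g) \ge 1$ and~$\delta_n(g) \neq 0$ by
$$ g^{p^n}(\zeta) = \zeta \left( 1 + \delta_n(g) \zeta^{i_n(g)} + O(\zeta^{i_n(g) + 1}) \right). $$
\end{defi}

\begin{defi}
A parabolic power series~$f$ whose multiplier has order~$q$ is \emph{minimally ramified} if
$$ i_n(f^q) = q (1 + p + \cdots + p^n) \quad \text{for every } n \ge 0. $$
\end{defi}

The name reflects the fact, not needed below, that these are the least possible values~\cite[Proposition~3.2]{LinRiv16a}.

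\begin{theoalph}
\label{t:genericity}
For each root of unity~$\gamma$ in~$k$, of order~$q$, there is a nonzero polynomial~$M_q$ in~$\Fp(\gamma)[x_1, \ldots, x_{2q}]$ with the following property.
A series
\begin{equation}
\label{e:series}
f(\zeta) = \gamma \zeta \biggl( 1 + \sum_{i \ge 1} c_i \zeta^i \biggr)
\end{equation}
in~$k[[\zeta]]$ is minimally ramified precisely when~$M_q(c_1, \ldots, c_{2q}) \neq 0$.
\end{theoalph}

\subsection{Periodic points of minimally ramified power series}
\label{ss:bound}
Let~$f$, $\gamma$, and~$q$ be as in Theorem~\ref{t:genericity}.
A change of coordinates tangent to the identity brings~$f$ to the form
\begin{equation}
\label{e:normal form}
g(\zeta) = \gamma \zeta \biggl( 1 + \sum_{j \ge 1} a_j \zeta^{jq} \biggr),
\end{equation}
and~$i_0(f^q) = q$ is equivalent to~$a_1 \neq 0$ (Lemmas~\ref{l:normal form} and~\ref{l:quotient}).
When this holds, the \emph{iterative residue} of~$f$ is
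$$ \resit(f) := \frac{q + 1}{2} - \frac{a_2}{a_1^2}. $$
If~$p = 2$, then~$q$ is odd and~$\frac{q + 1}{2}$ is read as an integer.
This is the analog of {\'E}calle's invariant~\cite{Eca75} defined in~\cite[\S4]{LinRiv16a}.
It does not depend on the choice of~$g$, see Remark~\ref{r:invariance}.

When~$k$ carries an ultrametric norm~$| \cdot |$, we denote its closed and open unit disks by~$\Ok$ and~$\mk$.
If~$f$ is in~$\Ok[[\zeta]]$, then the only minimal periods that can occur in~$\mk \setminus \{ 0 \}$ are~$q, qp, qp^2, \ldots$ (Lemma~\ref{l:cycles}).

\begin{theoalph}
\label{t:bound}
Suppose~$k$ is ultrametric.
Let~$f$ in~$\Ok[[\zeta]]$ be parabolic, with multiplier of order~$q$, and such that~$i_0(f^q) = q$.
If~$\zeta_0$ in~$\mk \setminus \{ 0 \}$ is periodic of minimal period~$qp^n$, then
$$ |\zeta_0|^q
\ge
|\delta_0(f^q)| \cdot
\begin{cases}
1 & \text{if~$n = 0$;}
\\
|\resit(f)|^{\frac{1}{p}} & \text{if~$n = 1$, or~$n \ge 2$ and~$p$ is odd;}
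\\
|\resit(f) (1 - \resit(f))|^{\frac{1}{4}} & \text{if~$n \ge 2$ and~$p = 2$.}
\end{cases} $$
\end{theoalph}

By Theorem~\ref{t:characterization} below, these bounds are positive when~$f$ is minimally ramified.
This gives the following corollary, and with it the Main Theorem.

\begin{coroalph}
\label{c:isolated}
If~$k$ is ultrametric and~$f$ in~$\Ok[[\zeta]]$ is minimally ramified, then~$0$ is the only periodic point of~$f$ in some neighborhood of~$0$.
\end{coroalph}

\subsection{Strategy and organization}
\label{ss:organization}
Theorem~\ref{t:genericity} is deduced from the following criterion, which we also prove.

\begin{theoalph}[\cite{LinRiv16a}, Theorem~E]
\label{t:characterization}
A parabolic power series~$f$ in~$k[[\zeta]]$, with multiplier of order~$q$, is minimally ramified precisely when~$i_0(f^q) = q$, $\resit(f) \neq 0$, and, in the case~$p = 2$, also~$\resit(f) \neq 1$.
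\end{theoalph}

The difficulty in all of these results is to find the first nonlinear term of~$F^{p^n}$ for a series~$F(\zeta) = \zeta + a \zeta^2 + \cdots$.
The usual tool, as in~\cite[\emph{Exemple}~3.19]{Riv03}, is the operator~$\Delta_G \colon \varphi \mapsto \varphi \circ G - \varphi$ with~$G = F^{p^n}$, whose $p$-th power is~$\Delta_{G^p}$.
In~\cite[\S4]{LinRiv16b} it is applied~$p$ times to~$\varphi = \zeta$.
The expected leading terms then vanish modulo~$p$, so several coefficients have to be followed at once.
This leads to four separate cases and to recurrences solved by harmonic sums.
The later proof of Nordqvist and Rivera-Letelier~\cite{NorRiv20}, for odd~$p$ and multiplier~$1$, also goes through an explicit computation of coefficients of iterates.
The shorter arguments in~\cite{LinRiv16a} and~\cite[\S3]{NorRiv20} rely on a theorem of Laubie and Sa{\"{\i}}ne~\cite{LauSai98}, and they give the numbers~$i_n$ but not the coefficients~$\delta_n$ needed for Theorem~\ref{t:bound}.

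We apply the same operator to~$\varphi = 1/\zeta$, the coordinate classically used to make a parabolic germ close to a translation~\cite[\S10]{Mil06}.
The first term of~$\Delta_G(1/\zeta)$ is a constant times a $p$-th power, and for that reason it is negligible in the subsequent differences.
Only the next coefficient matters, and it can be read off from the identity~$\Delta_F \Delta_G = \Delta_G \Delta_F$.
This argument, given in~\S\ref{s:main lemma}, is the new part of the paper.

The other steps are streamlined versions of steps in~\cite{LinRiv16a,LinRiv16b}.
In~\S\ref{s:cycles} we bound the norm of a periodic point in terms of the coefficients~$\delta_n$, by an idea that goes back to Cremer, see~\cite[\S11]{Mil06}.
In~\S\ref{s:reduction} we state the Main Lemma and deduce the theorems from it, using the Poincar{\'e}--Dulac normal form and the semi-conjugacy~$\zeta \mapsto \zeta^q$ of~\cite[\S4]{LinRiv16b}.
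No result from the literature cited above is used in the proofs.

\section{Cycles of parabolic power series}
\label{s:cycles}

We record two elementary facts in~\S\ref{ss:preliminaries}, and prove the general bound for periodic points in~\S\ref{ss:cycles}.

\subsection{Preliminaries}
\label{ss:preliminaries}
An exponent on the name of a map, as in~$G^\ell(\zeta)$, denotes iteration, while~$G(\zeta)^\ell$ is an ordinary power.
The order of a root of unity in~$k$ is prime to~$p$, so it is nonzero in~$k$.
If~$k$ is ultrametric, the nonzero elements of each finite subfield have norm~$1$.
In this case we assume~$k$ is complete, which is harmless because passing to the completion can only add periodic points.

For~$G$ in~$k[[\zeta]]$ tangent to the identity, define a $k$-linear operator on the field of Laurent series~$k((\zeta))$ by
$$ \Delta_G \varphi := \varphi \circ G - \varphi. $$
Suppose~$G(\zeta) = \zeta (1 + \delta \zeta^d + O(\zeta^{d + 1}))$, where~$d \ge 1$ and~$\delta$ may be zero.
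For each integer~$m$ we have~$G(\zeta)^m = \zeta^m (1 + m \delta \zeta^d + O(\zeta^{d + 1}))$, so for each~$c$ in~$k$,
\begin{equation}
\label{e:rule}
\Delta_G \left( c \zeta^m + O(\zeta^{m + 1}) \right)
=
m \delta c \, \zeta^{m + d} + O(\zeta^{m + d + 1}).
\end{equation}

\begin{lemm}
\label{l:division}
Let~$R$ be a subring of~$k$, let~$G$ in~$R[[\zeta]]$ be tangent to the identity, and let~$\ell \ge 1$.
Then there is~$U$ in~$R[[\zeta]]$ such that
$$ G^\ell(\zeta) - \zeta = (G(\zeta) - \zeta) \, U(\zeta)
\quad \text{and} \quad
U(0) = \ell. $$
\end{lemm}

\begin{proof}
For~$i \ge 1$, the series~$G(\zeta)^i - \zeta^i$ is the product of~$G(\zeta) - \zeta$ and an element of~$\zeta^{i - 1} R[[\zeta]]$.
So, if~$H$ in~$R[[\zeta]]$ is tangent to the identity, then~$H \circ G - H$ is the product of~$G(\zeta) - \zeta$ and an element of~$1 + \zeta R[[\zeta]]$.
Now sum over~$H = G^0, G^1, \ldots, G^{\ell - 1}$.
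\end{proof}

\subsection{A lower bound for periodic points}
\label{ss:cycles}

\begin{lemm}
\label{l:cycles}
Suppose~$k$ is ultrametric, and let~$f$ in~$\Ok[[\zeta]]$ be parabolic, with multiplier~$\gamma$ of order~$q$.
Then each periodic point~$\zeta_0$ in~$\mk \setminus \{ 0 \}$ has minimal period~$qp^n$ for some~$n \ge 0$, and, with the convention~$\delta_{-1}(f^q) := 1$,
$$ |\delta_{n - 1}(f^q)| \cdot |\zeta_0|^{qp^n} \ge |\delta_n(f^q)|. $$
\end{lemm}

\begin{proof}
Let~$N$ be the minimal period of~$\zeta_0$.
For~$\xi$ in~$\mk \setminus \{ 0 \}$, the quotient~$f(\xi)/\xi$ is in~$\gamma + \mk$.
Hence all the points of the cycle have norm~$|\zeta_0|$, and~$|\gamma^N - 1| < 1$.
Since~$\gamma^N - 1$ is in the finite field~$\Fp(\gamma)$, it is zero.
So~$N = q p^n \ell$ with~$\ell$ prime to~$p$.
In Lemma~\ref{l:division} with~$R = \Ok$ and~$G = f^{qp^n}$ we have~$|U(\zeta_0)| = |\ell| = 1$.
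Therefore~$f^{qp^n}(\zeta_0) = \zeta_0$ and~$N = qp^n$.

To prove the inequality we can assume~$\delta_n(f^q) \neq 0$.
Put
$$ V(\zeta) := f^q(\zeta) - \zeta \ \text{ if } n = 0,
\qquad
V(\zeta) := \frac{f^{qp^n}(\zeta) - \zeta}{f^{qp^{n - 1}}(\zeta) - \zeta} \ \text{ if } n \ge 1. $$
This series is in~$\Ok[[\zeta]]$ by Lemma~\ref{l:division}.
It vanishes at the~$N$ points of the cycle, and its lowest nonzero coefficient is~$\delta_n(f^q) / \delta_{n - 1}(f^q)$.
For~$W$ in~$\Ok[[\zeta]]$ and~$\xi$ in~$\mk$, termwise division shows that~$\zeta - \xi$ divides~$W(\zeta) - W(\xi)$ in~$\Ok[[\zeta]]$.
Removing the zeros one at a time, we see that~$\prod_{j = 0}^{N - 1} (\zeta - f^j(\zeta_0))$ divides~$V$ in~$\Ok[[\zeta]]$.
So the lowest nonzero coefficient of~$V$ has norm at most~$|\zeta_0|^N$.
\end{proof}

\section{A reduction to multiplier one}
\label{s:reduction}

Here we derive Theorems~\ref{t:genericity}, \ref{t:bound}, and~\ref{t:characterization} from the next statement, whose proof occupies~\S\ref{s:main lemma}.

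\begin{mainlemm}
Let~$F(\zeta) = \zeta (1 + a \zeta + b \zeta^2 + \cdots)$ be in~$k[[\zeta]]$, with~$a \neq 0$, and put~$\rho := 1 - b/a^2$.
For~$n \ge 0$ put
$$ d_n := 1 + p + \cdots + p^n,
\qquad
\rho_n :=
\begin{cases}
\rho & \text{if~$p$ is odd or~$n = 0$;}
\\
1 - \rho & \text{if~$p = 2$ and~$n \ge 1$,}
\end{cases} $$
and define~$\chi_0 := a$ and~$\chi_{n + 1} := a \rho_n \chi_n^p$.
Then for every~$n \ge 0$,
\begin{equation}
\label{e:main}
F^{p^n}(\zeta) = \zeta \left( 1 + \chi_n \zeta^{d_n} + O(\zeta^{d_n + 1}) \right).
\end{equation}
In particular, $i_n(F) = d_n$ if and only if~$\chi_n \neq 0$, and then~$\delta_n(F) = \chi_n$.
\end{mainlemm}

\subsection{Proof of the theorems assuming the Main Lemma}
\label{ss:proofs}
Two formal lemmas take us from an arbitrary multiplier to multiplier~$1$.
Fix a root of unity~$\gamma$ in~$k$, of order~$q$.

\begin{lemm}
\label{l:normal form}
There are polynomials~$\beta_j$ in~$\Fp(\gamma)[x_1, \ldots, x_{jq}]$, for~$j \ge 1$, such that each series~\eqref{e:series} is conjugate, by a series tangent to the identity, to the series~\eqref{e:normal form} with~$a_j = \beta_j(c_1, \ldots, c_{jq})$.
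Moreover, setting~$x_i = 0$ for all~$i$ not divisible by~$q$ turns~$\beta_j$ into~$x_{jq}$.
\end{lemm}

\begin{proof}
It is enough to treat the series~$f$ whose coefficients are the indeterminates~$c_i = x_i$, and then specialize.
If~$s(\zeta) = \zeta + t \zeta^{\ell + 1}$ with~$\ell \ge 1$, then
$$ s \circ f \circ s^{-1}(\zeta) = f(\zeta) + \gamma (\gamma^\ell - 1) t \zeta^{\ell + 1} + O(\zeta^{\ell + 2}). $$
When~$q$ does not divide~$\ell$, the choice~$t = c_\ell / (1 - \gamma^\ell)$ therefore removes~$c_\ell$ and keeps~$c_1, \ldots, c_{\ell - 1}$.
It replaces each~$c_i$ with~$i > \ell$ by a polynomial in~$c_1, \ldots, c_i$ over~$\Fp(\gamma)$.
Perform this step for each~$\ell$ not divisible by~$q$, in increasing order.
The compositions of the maps~$s$ converge $\zeta$-adically to the desired conjugacy.
If the~$x_i$ with~$i$ not divisible by~$q$ are set to zero, then every~$t$ vanishes, which gives the last assertion.
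\end{proof}

\begin{lemm}
\label{l:quotient}
Let~$f$ be as in~\eqref{e:series}, and let~$h$ be tangent to the identity and such that~$g = h \circ f \circ h^{-1}$ has the form~\eqref{e:normal form}.
Put
$$ F(\zeta) := \zeta \biggl( 1 + \sum_{j \ge 1} a_j \zeta^j \biggr)^q. $$
Then~$i_n(f^q) = q \, i_n(F)$ and~$\delta_n(f^q) = \delta_n(F)$ for every~$n \ge 0$.
Moreover, $i_0(f^q) = q$ if and only if~$a_1 \neq 0$, and in this case the Main Lemma applies to~$F$ with
\begin{equation}
\label{e:constants}
a = \delta_0(f^q)
\quad \text{and} \quad
\rho = \resit(f) / q.
\end{equation}
\end{lemm}

\begin{proof}
The series~$\pi(\zeta) := h(\zeta)^q = \zeta^q + O(\zeta^{q + 1})$ satisfies~$\pi \circ f = F \circ \pi$, so
$$ \pi \circ f^{qp^n} - \pi = F^{qp^n} \circ \pi - \pi. $$
By~\eqref{e:rule}, the lowest term on the left is~$q \delta_n(f^q) \zeta^{q + i_n(f^q)}$.
By Lemma~\ref{l:division} with~$G = F^{p^n}$ and~$\ell = q$, the lowest term on the right is~$q \delta_n(F) \zeta^{q + q i_n(F)}$.
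Each side is zero exactly when the corresponding~$i_n$ is infinite.
This proves the first assertion.
The rest follows from the first assertion with~$n = 0$, and from the values~$a = q a_1$ and~$b = q \bigl( a_2 + \frac{q - 1}{2} a_1^2 \bigr)$ of the coefficients of~$F$.
\end{proof}

In the proofs below, $F$ is the series attached to~$f$ by these two lemmas, and we use the notation of the Main Lemma.
Note that by~\eqref{e:constants} we have~$\rho = \resit(f)$ if~$p = 2$, and~$|\rho| = |\resit(f)|$ if~$k$ is ultrametric.

\begin{rema}
\label{r:invariance}
Since~$\chi_1 = a^{p + 1} \rho$, we have~$\resit(f) = q \delta_1(f^q) / \delta_0(f^q)^{p + 1}$ if~$i_1(f^q) = q(1 + p)$, and~$\resit(f) = 0$ otherwise.
So~$\resit(f)$ depends only on~$f$.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{t:characterization}]
Both conditions include~$i_0(f^q) = q$, so assume this equality.
By Lemma~\ref{l:quotient} and the Main Lemma, $f$ is minimally ramified if and only if no~$\chi_n$ vanishes, that is, if and only if no~$\rho_n$ vanishes.
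By~\eqref{e:constants}, this is the stated condition on~$\resit(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:genericity}]
With~$\beta_1$ and~$\beta_2$ as in Lemma~\ref{l:normal form}, put
$$ M_q :=
\begin{cases}
\beta_1 \bigl( \frac{q + 1}{2} \beta_1^2 - \beta_2 \bigr) & \text{if~$p$ is odd;}
\\
\beta_1 \beta_2 (\beta_1^2 - \beta_2) & \text{if~$p = 2$.}
\end{cases} $$
The criterion in Theorem~\ref{t:characterization} says exactly that~$M_q(c_1, \ldots, c_{2q}) \neq 0$.
The polynomial~$M_q$ is nonzero because~$\beta_1$ and~$\beta_2$ specialize to the independent variables~$x_q$ and~$x_{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
The case~$n = 0$ is contained in Lemma~\ref{l:cycles}, so let~$n \ge 1$.
We can assume the asserted bound is nonzero.
Then~$\rho_0, \ldots, \rho_{n - 1}$ are nonzero, hence so are~$\chi_0, \ldots, \chi_n$, and~$\delta_j(f^q) = \chi_j$ for~$0 \le j \le n$.
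The ratios~$r_j := \chi_j / \chi_{j - 1}$ satisfy
$$ r_1 = a^p \rho
\quad \text{and} \quad
r_{j + 1} = \frac{\rho_j}{\rho_{j - 1}} \, r_j^p \quad \text{for } 1 \le j < n. $$
Thus~$r_n = (a^p \rho)^{p^{n - 1}}$ if~$p$ is odd or~$n = 1$, and~$r_n = (a^4 \rho (1 - \rho))^{2^{n - 2}}$ otherwise.
Lemma~\ref{l:cycles} gives~$|\zeta_0|^q \ge |r_n|^{1/p^n}$, which by~\eqref{e:constants} is the desired inequality.
\end{proof}

\section{Iterates at a generic parabolic point}
\label{s:main lemma}

It remains to prove the Main Lemma.
Besides~\eqref{e:rule}, we use three identities, valid for every iterate~$G$ of~$F$ and every integer~$m \ge 0$:
\begin{equation}
\label{e:identities}
\Delta_F \Delta_G = \Delta_G \Delta_F,
\qquad
\Delta_G^p = \Delta_{G^p},
\qquad
\Delta_G^j (\zeta^{pm}) = \bigl( \Delta_G^j \zeta^m \bigr)^p \ \text{ for } j \ge 1.
\end{equation}
The first holds because~$F \circ G = G \circ F$.
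The second is~$(T - 1)^p = T^p - 1$ for the operator~$T \varphi = \varphi \circ G$.
The third holds because taking $p$-th powers is additive and commutes with~$T$.

\begin{proof}[Proof of the Main Lemma]
Put~$w := 1/\zeta$.
Expanding~$1/F(\zeta)$ gives
\begin{equation}
\label{e:translation}
\Delta_F w = - a + a^2 \rho \, \zeta + O(\zeta^2).
\end{equation}
We prove~\eqref{e:main} by induction; for~$n = 0$ it is the definition of~$a$.
Suppose it holds for some~$n \ge 0$, and put~$G := F^{p^n}$, $\chi := \chi_n$, and~$d := d_n$.
Write~$d = pm + 1$, so that~$m = 0$ if~$n = 0$, and~$m = d_{n - 1}$ otherwise.
By~\eqref{e:rule}, there is~$c$ in~$k$ such that
\begin{equation}
\label{e:splitting}
\Delta_G w = - \chi \zeta^{pm} + S,
\quad \text{where} \quad
S = c \zeta^d + O(\zeta^{d + 1}).
\end{equation}
We first find~$c$ by applying~$\Delta_F$ to this equation, and then find~$G^p$ by applying~$\Delta_G^{p - 1}$ to it.

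\partn{1}
Apply~$\Delta_G$ to~\eqref{e:translation} and~$\Delta_F$ to~\eqref{e:splitting}.
Since~$\Delta_G$ vanishes on constants and~$d = 1$ in~$k$, by~\eqref{e:rule} and~\eqref{e:identities} we get
\begin{align*}
\Delta_G \Delta_F w & = a^2 \rho \chi \, \zeta^{d + 1} + O(\zeta^{d + 2}),
\\
\Delta_F \Delta_G w & = - \chi (\Delta_F \zeta^m)^p + a c \, \zeta^{d + 1} + O(\zeta^{d + 2}).
\end{align*}
Here
$$ (\Delta_F \zeta^m)^p
=
\left( m a \zeta^{m + 1} + O(\zeta^{m + 2}) \right)^p
=
m a^p \zeta^{d + p - 1} + O(\zeta^{d + 2}). $$
The coefficient of~$\zeta^{d + 1}$ in this last series is~$0$ if~$p$ is odd or~$n = 0$.
If~$p = 2$ and~$n \ge 1$, then~$m$ is odd and the coefficient is~$a^2$.
Comparing the coefficients of~$\zeta^{d + 1}$ in~$\Delta_G \Delta_F w = \Delta_F \Delta_G w$ and dividing by~$a$, in both cases we obtain
$$ c = a \rho_n \chi. $$

\partn{2}
By~\eqref{e:identities} and~\eqref{e:splitting},
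$$ \Delta_{G^p} w = \Delta_G^{p - 1} S - \chi \bigl( \Delta_G^{p - 1} \zeta^m \bigr)^p. $$
The last term is~$O(\zeta^{pd + 1})$: It is zero if~$m = 0$, and by~\eqref{e:rule} it is~$O(\zeta^{p(m + d)})$ if~$m \ge 1$.
On the other hand, $p - 1$ applications of~\eqref{e:rule} give
$$ \Delta_G^{p - 1} S = d \cdot 2d \cdots (p - 1) d \cdot \chi^{p - 1} c \, \zeta^{pd} + O(\zeta^{pd + 1}). $$
In~$k$ we have~$d = 1$ and~$(p - 1)! = -1$, and by part~1 we have~$\chi^{p - 1} c = \chi_{n + 1}$.
Therefore
$$ \frac{\zeta}{G^p(\zeta)}
=
1 + \zeta \, \Delta_{G^p} w
=
1 - \chi_{n + 1} \zeta^{pd + 1} + O(\zeta^{pd + 2}). $$
Since~$G^p = F^{p^{n + 1}}$ and~$pd + 1 = d_{n + 1}$, taking reciprocals gives~\eqref{e:main} for~$n + 1$.
\end{proof}

\begin{rema}
The computation in~\cite[\S4]{LinRiv16b} also gives the term that follows~$\chi_n \zeta^{d_n}$ in~\eqref{e:main}, for~$n \ge 1$.
Part~1 recovers it: Since~$d \ge 2$ in this case, \eqref{e:splitting} shows that this term is~$- c \zeta^{d + 1} = - a \rho_n \chi_n \zeta^{d_n + 1}$.
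\end{rema}

\end{document}
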